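# Isospectral deformations of potentials, conformal factors and domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct continuous families of conformally equivalent isospectral metrics, and continuous families of isospectral potentials, on the spheres $S^n$ and balls $B^{n+1}$ for all $n\ge 9$, and on the classical compact simple Lie groups of large rank. The metrics are real analytic and arbitrarily close to the standard ones. On $S^n$ the number of parameters grows quadratically with $n$. As far as we know, these are the first deformations of either kind on simply connected closed manifolds. We also obtain isospectral deformations of strictly convex domains in a fixed manifold, and of domains, potentials and conformal factors in a locally symmetric space of negative curvature.

## Introduction

Fix a Riemannian manifold $(M,g)$. Three rigidity questions arise when $g$ is held fixed and only a function or a region is allowed to vary:

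- Can the spectrum of the metric $\psi_t g$ stay constant while the conformal factor $\psi_t$ moves?
- Can the spectrum of $\hbar^2\Delta_g+\varphi_t$ stay constant, for every $\hbar$, while the potential $\varphi_t$ moves?
- Can the spectrum of a domain $\Omega_t\subset M$ stay constant while the domain moves?

In each case one discards the trivial deformations, whose members are isometric or congruent.

Gordon and Schueth [GS] found *pairs* of conformally equivalent isospectral metrics, and pairs of isospectral potentials, on spheres, balls and Lie groups. They point out in [GS, 3.7] that their construction gives no deformations. We show that deformations exist. Put
$$d(k)=\tfrac12k(k-1)-[k/2]\,([k/2]+2).$$

**Theorem A.** *Let $n\ge9$. On $S^n$ there are a real analytic metric $g$ and an analytic family of positive functions $\psi_t$, $0\le t\le\pi/2$, with the following properties.*

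1. *The metrics $\psi_tg$ are isospectral, and no two of them have isometric open subsets.*
2. *The $\psi_t$ are isospectral, pairwise noncongruent potentials on $(S^n,g)$.*

*All these metrics can be taken in any given $C^\infty$-neighborhood of the round metric. If $n\ge4k+4$, with $k=5$ or $k\ge7$, there are such families with $d(k)$ parameters; this gives about $n^2/64$ parameters for large $n$. The families extend to the ball $B^{n+1}$, where they are Dirichlet and Neumann isospectral and again pairwise nonisometric, respectively noncongruent.*

**Theorem B.** *Let $G$ be $\mathrm{SO}(N)$, $\mathrm{Spin}(N)$, $\mathrm{SU}(N)$ or $\mathrm{Sp}(N)$, with $N\ge10$. Arbitrarily close to the bi-invariant metric there are a left-invariant metric $g$ and a one-parameter family $\psi_tg$ with properties 1 and 2.*

**Theorem C.** (i) *For $n\ge9$ there is an analytic metric on $\mathbb R^{n+1}$, as close as we wish to the Euclidean one on a given compact set, which admits a continuous family of pairwise nonisometric, strictly convex ellipsoids with the same Dirichlet and the same Neumann spectrum.*

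(ii) *Let $k=5$ or $k\ge7$. A quotient of the quaternionic hyperbolic space $\mathbb HH^{k+1}$, with its standard metric, contains a $d(k)$-parameter family of pairwise nonisometric compact domains with analytic boundary which are Dirichlet and Neumann isospectral. It also contains a fixed domain carrying nontrivial $d(k)$-parameter isospectral families of potentials and of conformal factors.*

The simplest example is explicit. On the unit sphere $S^9$ in $\mathbb C^3\oplus\mathbb C^2$, with coordinates $(z,u)$, put
$$g=|dz|^2+|du_1+i\lambda_1u_1|^2+|du_2+i\lambda_2u_2|^2,$$
$$\lambda_1=\varepsilon\operatorname{Re}(z_2\,d\bar z_3-z_3\,d\bar z_2),\qquad \lambda_2=\varepsilon\operatorname{Re}(z_3\,d\bar z_1-z_1\,d\bar z_3).$$
Then $\psi_t=1+\frac\delta6\big(\operatorname{Re}(z_1-2iz_2+e^{-it}z_3)\big)^2$ has the properties in Theorem A, for $\varepsilon>0$ and small $\delta>0$.

Our results have two limitations. On the closed manifolds, $g$ is not the standard metric, and we do not decide whether the round metric itself admits isospectral potentials. We also say nothing about spheres of dimension less than nine.

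We recall the earlier work closest to ours. Isospectral sets in a conformal class are compact, up to isometry, in dimensions two and three [OPS], [BPY], [CY]. Theorem A shows that on spheres of higher dimension such sets need not be finite. Variants of Sunada's method give isospectral potentials and conformal factors [Br], [BPY], and Brooks and Gordon [BG] obtained continuous families of them. Those examples depend on the fundamental group and become trivial on the universal cover.

The method of torus actions does apply to simply connected manifolds. It has produced isospectral deformations of metrics [Sch1], in particular on Lie groups [Sch2], [Pr] and on spheres [Go], [Sch3]. For conformal factors and potentials it has produced pairs [Sch2], [GS], [Pr]. Gordon and Szabó [GSz] constructed isospectral deformations of negatively curved domains, but there the ambient metric changes along the deformation.

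We use the method of torus actions in the form given in [Sch3] and [GS]. The pairs in [GS] come from interchanging two blocks of a family of skew-symmetric matrices, which is a discrete operation. We keep the matrices fixed and choose them to have multiple eigenvalues. Each matrix then has a large centralizer, and these centralizers can move a vector or a subspace along a path that the symmetries of the whole family cannot follow. Lemma 1.6 shows that every isospectral deformation of the kind found by Gordon and Wilson [GW] arises in this way from a single fixed family, the quaternionic one. The conjugacy of orthogonal complex structures was exploited in isospectral constructions by Szabó [Sz]. Real subspaces of $\mathbb H^k$ are studied through their Kähler forms, for other purposes, in [BB].

Section 1 contains the isospectrality principle and the linear algebra, and Section 2 a curvature criterion for nonisometry. The examples on Lie groups and on spheres and balls are constructed in Sections 3 and 4, and shown to be nontrivial in Section 5. Section 6 treats quaternionic hyperbolic space.

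## §1 Principles for constructing isospectral deformations

**1.1 Definition.** Two operators are *isospectral* if they have the same eigenvalues with multiplicities. On manifolds with boundary we require this both for Dirichlet and for Neumann conditions. Potentials $\varphi,\varphi'$ on $(M,g)$ are *isospectral* if $\hbar^2\Delta_g+\varphi$ and $\hbar^2\Delta_g+\varphi'$ are isospectral for all $\hbar\neq0$. They are *congruent* if an isometry of $g$ carries one to the other.

**1.2 Notation.** Let a torus $T$ act isometrically on $(M,g_0)$. Fix a basis $Z_1,\dots,Z_r$ of its Lie algebra, and let $Z_a^*$ be the induced vector fields. A tuple $\lambda=(\lambda_1,\dots,\lambda_r)$ of 1-forms is *admissible* if each $\lambda_a$ is $T$-invariant and annihilates all $Z_b^*$. In that case put
$$NX=X+\sum_a\lambda_a(X)Z_a^*,\qquad g_\lambda(X,Y)=g_0(NX,NY).$$
Since $(N-1)^2=0$, the metrics $g_\lambda$ and $g_0$ have the same volume element. For a positive $T$-invariant function $\psi$ we have $(\psi g_0)_\lambda=\psi g_\lambda$. For $\mu\in\mathbb R^r$ write $\lambda_\mu=\sum\mu_a\lambda_a$.

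The next statement is a form of [GS, Theorem 1.5 and Corollary 1.6].

**1.3 Theorem.** *Let $\Omega,\Omega'\subset M$ be compact $T$-invariant domains with smooth, possibly empty, boundary. Let $\psi,\psi'>0$ and $\varphi,\varphi'$ be smooth $T$-invariant functions. Suppose that for each $\mu\in\mathbb R^r$ there is a $T$-equivariant isometry $F_\mu$ of $(M,g_0)$ with*
$$F_\mu^*\lambda_\mu=\lambda_\mu,\qquad F_\mu(\Omega)=\Omega',\qquad F_\mu^*\psi'=\psi,\qquad F_\mu^*\varphi'=\varphi .$$
*Then $\hbar^2\Delta_{\psi g_\lambda}+\varphi$ on $\Omega$ and $\hbar^2\Delta_{\psi'g_\lambda}+\varphi'$ on $\Omega'$ are isospectral for each $\hbar\ne0$.*

*Proof.* Both operators commute with $T$, so it suffices to compare them on each weight space $\{f: Z_a^*f=i\mu_af\}$. For such $f$ we have $df\circ N^{-1}=df-if\lambda_\mu$. With $n=\dim M$, the squared norm and the quadratic form of the first operator are therefore
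$$\int_\Omega|f|^2\psi^{n/2}\,d\mathrm{vol}_{g_0},\qquad \int_\Omega\big(\hbar^2\psi^{-1}|df-if\lambda_\mu|^2_{g_0}+\varphi|f|^2\big)\psi^{n/2}\,d\mathrm{vol}_{g_0}.$$
The pullback $F_\mu^*$ maps the weight space on $\Omega'$ onto that on $\Omega$. It identifies the norms, the quadratic forms, and the form domains $H^1$ and $H^1_0$. ∎

**1.4 Notation.** A *pencil* on a Euclidean space $E$ is a linear map $j:\mathbb R^r\to\mathfrak{so}(E)$, written $j(\mu)=\sum\mu_aj_a$. Following [GW], two pencils $b,b':\mathbb R^2\to\mathfrak{so}(k)$ are called

- *isospectral* if $b(\mu)$ and $b'(\mu)$ are $\mathrm O(k)$-conjugate for each $\mu$;
- *equivalent* if $b'(\mu)=O\,b(C\mu)\,O^{-1}$ for all $\mu$, with fixed $O\in\mathrm O(k)$ and $C\in\mathrm O(2)$.

Equivalence holds precisely when some $O\in \mathrm O(k)$ carries the tensor $\sum b_a\otimes b_a$ to $\sum b_a'\otimes b_a'$.

We use the following theorem of [GW], quoted as Proposition 3.2(i) in [GS]: *for $k=5$ and for $k\ge7$ there is a continuous $d(k)$-parameter family of isospectral, pairwise inequivalent pencils $\mathbb R^2\to\mathfrak{so}(k)$.*

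**1.5 Lemma.** *Regard $E=\mathbb C^3$ as a Euclidean space of dimension six. Define*
$$j(\mu)x=(\mu_1,\mu_2,0)\times x,\qquad v_t=\tfrac1{\sqrt6}\,(1,\,2i,\,e^{it}).$$
*For all $s,t$ and $\mu\in\mathbb R^2$ there is an $A\in\mathrm{SO}(E)$ which commutes with $j(\mu)$ and satisfies $Av_s=v_t$.*

*Proof.* The case $\mu=0$ is clear, so assume $|\mu|=1$. The kernel of $j(\mu)$ is the real plane $K=\mathbb C\cdot(\mu_1,\mu_2,0)$. On $K^\perp$ the map $j(\mu)$ is an orthogonal complex structure. Its centralizer in $\mathrm{SO}(E)$ thus contains a group $\mathrm{SO}(2)\times\mathrm U(2)$, which is transitive on the unit vectors whose component in $K$ has a given length. For $v_t$ that length is $|\mu_1+2i\mu_2|/\sqrt6$, which does not depend on $t$. ∎

For the second construction, let $J_1,J_2,J_3$ be right multiplication on $\mathbb H^k$ by the quaternion units $i_1,i_2,i_3$. Then $J(\mu)^2=-|\mu|^2$. The Euclidean product is the real part of $h(x,y)=\sum\bar x_py_p$.

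**1.6 Lemma.** *To each sufficiently small pencil $b:\mathbb R^2\to\mathfrak{so}(k)$ one can assign, analytically in $b$, a linear isometric embedding $v_b:\mathbb R^k\to\mathbb H^k$ such that, with $b_3=0$,*
$$\langle J_av_b\xi,v_b\eta\rangle=\langle b_a\xi,\eta\rangle\qquad(a=1,2,3).\tag{1}$$
*Put $V_b=v_b(\mathbb R^k)$. If $b$ and $b'$ are isospectral, then for each $\mu\in\mathbb R^3$ there is an $A\in\mathrm O(\mathbb H^k)$ which commutes with $J(\mu)$ and maps $V_b$ onto $V_{b'}$.*

*Proof.* The quaternionic matrix $\Gamma=1-b_1i_1-b_2i_2$ is Hermitian, and it is positive for small $b$. Let $v_b$ be the restriction of $\Gamma^{1/2}$ to $\mathbb R^k$. Then $h(v_b\xi,v_b\eta)=\xi^T\Gamma\eta$. The real part is $\langle\xi,\eta\rangle$, so $v_b$ is isometric. Moreover,
$$\langle J_av_b\xi,v_b\eta\rangle=\operatorname{Re}(-i_a\,\xi^T\Gamma\eta)=-\xi^Tb_a\eta,$$
which is (1).

For the second assertion we may assume $|\mu|=1$. Choose $O\in\mathrm O(k)$ with $b'(\mu)=Ob(\mu)O^{-1}$, and give $\mathbb H^k$ the complex structure $J(\mu)$. By (1), the columns of $v_b$ and those of $v_{b'}O$ have the same Hermitian Gram matrix. Hence a unitary map carries the first $k$-tuple to the second. ∎

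After restricting the parameters to a compact set and rescaling, we may assume that all pencils in the family of 1.4 are small enough for Lemma 1.6.

## §2 A nonisometry principle

Write the points of $\mathbb R^{n+1}=E\oplus\mathbb C^2\oplus\mathbb R^m$ as $y=(x,u,w)$. Let $T=T^2$ rotate $u_1$ and $u_2$, with infinitesimal generators $I_1,I_2$. A pencil $j:\mathbb R^2\to\mathfrak{so}(E)$ defines admissible forms $\lambda_a=\langle j_ax,dx\rangle$.

Let $M\subset\mathbb R^{n+1}$ be a closed $T$-invariant hypersurface, $n\ge4$, and let $g_0$ be the induced metric multiplied by a positive $T$-invariant function. Put $\Sigma=M\cap\{u=0\}$. At $p\in\Sigma$ we have $T_pM=T_p\Sigma\oplus\mathbb C^2$. Define 2-forms on $T_pM$ by
$$\omega^a=\tfrac12\,d\lambda_a=g_0(j_a'\,\cdot\,,\cdot),\qquad \beta^a=g_0(I_a\,\cdot\,,\cdot).$$
The first formula also defines the skew maps $j_a'$. The forms $\omega^a$ live on $T_p\Sigma$, and the forms $\beta^a$ on $\mathbb C^2$. Our sign convention is that $R_{XYXY}$ is the sectional curvature of an orthonormal pair.

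**2.1 Proposition.**

(i) *$\operatorname{scal}(g_\lambda)=\operatorname{scal}(g_0)-\frac14\sum_a|Z_a^*|^2|d\lambda_a|^2$, with tensor norms taken in $g_0$.*

(ii) *At $p\in\Sigma$ we have $R(g_\lambda)=R(g_0)+W$, where $W$ is the trace-free curvature tensor*
$$W_{XYZU}=-\sum_a\big(2\omega^a_{XY}\beta^a_{ZU}+2\beta^a_{XY}\omega^a_{ZU}+\omega^a_{XZ}\beta^a_{YU}+\beta^a_{XZ}\omega^a_{YU}-\omega^a_{XU}\beta^a_{YZ}-\beta^a_{XU}\omega^a_{YZ}\big).$$

*Proof.* (i) Let $\theta_a=\arg u_a$. Where $u_1u_2\neq0$,
$$g_\lambda=\bar g+\sum_a|Z_a^*|^2(d\theta_a+\lambda_a)^2,\tag{2}$$
and the metric $\bar g$ on the orbit space does not depend on $\lambda$. In O'Neill's formula for the scalar curvature [Be, 9.37], the only term that depends on $\lambda$ is therefore the integrability term. It equals $-\frac14\sum|Z_a^*|^2|d\lambda_a|^2$. The identity extends to all of $M$ by continuity.

(ii) Let $x_0=x(p)$ and $f_a=\langle j_ax_0,x\rangle$. The diffeomorphism $u_a\mapsto e^{if_a}u_a$ of $M$ fixes $p$ and has trivial differential there. By (2) it pulls $g_{\lambda-df}$ back to $g_\lambda$. We may thus replace $\lambda_a$ by $\langle j_a(x-x_0),dx\rangle$, which vanishes at $p$.

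In $g_0$-normal coordinates $\xi$ at $p$ we then have
$$\lambda_a(X)=\omega^a(\xi,X)+O(|\xi|^2),\qquad g_0(Z_a^*,X)=\beta^a(\xi,X)+O(|\xi|^2).$$
The tensor $W$ has the symmetries of a curvature tensor, and $W_{XYXY}=-6\sum\omega^a_{XY}\beta^a_{XY}$. Hence
$$g_\lambda(X,X)=g_0(X,X)-\tfrac13W_{\xi X\xi X}+O(|\xi|^3).$$
This gives the formula for $R(g_\lambda)$. The Ricci contraction of $W$ at $(X,X)$ is $-6\sum g_0(j_a'X,I_aX)=0$. ∎

**2.2 Corollary.** *Suppose that $g_0$ is locally conformally flat and that the set $P$ on which its scalar curvature is maximal lies in $\Sigma$. Then $P$ is also the set of maxima of $\operatorname{scal}(g_\lambda)$. At each $p\in P$ the Ricci tensors of $g_\lambda$ and $g_0$ agree, and the Weyl tensor of $g_\lambda$ is $W$. Moreover:*

(a) *$W(X,Y,\cdot,\cdot)=-2\sum_a\omega^a(X,Y)\,\beta^a$ for $X,Y\in T_p\Sigma$.*

(b) *The endomorphism $Q_{ij}=\sum W_{iklq}W_{jklq}$ equals $-12\sum_aj_a'^{\,2}$ on $T_p\Sigma$, and equals the scalar $-6\operatorname{tr}j_a'^{\,2}$ on the $u_a$-plane.*

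*Proof.* By 2.1(i), $\operatorname{scal}(g_\lambda)\le\operatorname{scal}(g_0)$, with equality on $\Sigma$. Together with 2.1(ii) this proves the first statements and (a).

For (b), let $X,Y\in T_p\Sigma$ and $e,e'\in\mathbb C^2$. Up to the curvature symmetries, the only nonzero components of $W$ are
$$W_{XYee'}=2W_{XeYe'}=-2\sum_a\omega^a_{XY}\beta^a_{ee'}.$$
The forms $\beta^1,\beta^2$ are orthogonal and have squared norm $2$. Summing squares gives $Q(X,X)=(8+4)\sum|j'_aX|^2$, and $Q(e,e)=(4+2)|\omega^a|^2$ for a unit vector $e$ in the $u_a$-plane. The mixed terms vanish because $Q$ commutes with $T$. ∎

An isometry between two metrics of this kind must therefore match their sets $P$, together with the Ricci tensors and the tensors $W$ at those points. The next lemma supplies suitable metrics $g_0$.

**2.3 Lemma.** *Let $q$ be a quadratic form on $\mathbb R^{n+1}$ whose largest eigenvalue is simple, with unit eigenvector $v$. For small $\delta>0$, the scalar curvature of $(1+\delta q)\,\mathrm{can}$ on $S^n$ attains its maximum exactly at $\pm v$.*

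*Proof.* With an error measured in $C^2$, this scalar curvature equals
$$n(n-1)+\delta(n-1)(\Delta q-nq)+O(\delta^2).$$
Here $\Delta q-nq=(n+2)q-2\operatorname{tr}q$, which has nondegenerate maxima at $\pm v$ and no other global maxima. So for small $\delta$ every global maximum lies near $v$ or $-v$, and there is just one critical point near each.

The points $\pm v$ are critical, because they are isolated fixed points of the isometry $y\mapsto2\langle y,v\rangle v-y$. The two values agree by antipodal symmetry. ∎

The admissible range of $\delta$ depends only on the eigenvalues of $q$.

## §3 Examples I: Lie groups

**3.1 Notation.** Let $N\ge10$ and $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$. Accordingly let $G$ be $\mathrm{SO}(N)$, $\mathrm{SU}(N)$ or $\mathrm{Sp}(N)$, with the bi-invariant metric $g_0(X,Y)=-\frac12\operatorname{Re}\operatorname{tr}XY$.

Take $E$, $j$ and $v_t$ from Lemma 1.5, and write $\mathbb R^N=E\oplus\mathbb R^2\oplus\mathbb R^2\oplus\mathbb R^{N-10}$. This gives an inclusion $\mathrm{SO}(E)\times T\subset\mathrm{SO}(N)\subset G$, where $T$ rotates the two planes. Its generators $Z_1,Z_2$ are orthonormal.

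Let $T$ act on $G$ from the right. For $\varepsilon>0$, the left-invariant forms $\lambda_a=\varepsilon g_0(j_a,\cdot)$ are admissible, since $j_a$ commutes with $T$ and is orthogonal to its Lie algebra. The metric $g=g_\lambda$ is left-invariant. Fix a unit vector $e\in\mathbb F^N$ and put
$$\ell_t(\gamma)=\operatorname{Re}\langle\gamma v_t,e\rangle .$$
For $\mathrm{Spin}(N)$, lift everything from $\mathrm{SO}(N)$.

**3.2 Theorem.** *For every smooth function $f$, the potentials $f\circ\ell_t$ on $(G,g)$ are isospectral. If $f>0$, the metrics $(f\circ\ell_t)\,g$ are isospectral.*

*Proof.* The functions $\ell_t$ are $T$-invariant because $T$ fixes $v_t$. Given $s,t,\mu$, choose $A$ as in Lemma 1.5 and let $F_\mu(\gamma)=\gamma A$. On $\mathrm{Spin}(N)$ use a lift of $A$.

This map is a $T$-equivariant $g_0$-isometry. It preserves $\lambda_\mu$ because $A$ commutes with $j(\mu)$, and it satisfies $F_\mu^*\ell_s=\ell_t$. Apply Theorem 1.3. ∎

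## §4 Examples II: Spheres and balls

**4.1 Notation.** We use the splitting $\mathbb R^{n+1}=E\oplus\mathbb C^2\oplus\mathbb R^m$ of §2. Given a pencil $j$ on $E$ and $\varepsilon>0$, let $g$ be the metric $g_\lambda$ obtained from the Euclidean metric and the forms $\lambda_a=\varepsilon\langle j_ax,dx\rangle$. We also write $g$ for its restrictions to $S^n$ and $B^{n+1}$. It is analytic and tends to the standard metric as $\varepsilon\to0$.

If $A\in\mathrm O(E)$ commutes with $j(\mu)$, then
$$F_\mu(x,u,w)=(Ax,u,w)\tag{3}$$
is a $T$-equivariant Euclidean isometry preserving $\lambda_\mu$, the sphere and the ball.

**4.2 Theorem.** *Let $n\ge9$. Take $E$, $j$, $v_t$ from Lemma 1.5, and put $\ell_t=\langle x,v_t\rangle$.*

(i) *On $(S^n,g)$ and on $(B^{n+1},g)$, the potentials $f\circ\ell_t$ are isospectral for every smooth $f$. If $f>0$, the metrics $(f\circ\ell_t)\,g$ are isospectral.*

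(ii) *For $0<\delta<1$, the ellipsoids $\Omega_t=\{|y|^2-\delta\ell_t^2\le1\}$ in $(\mathbb R^{n+1},g)$ are isospectral.*

*Proof.* With $A$ as in Lemma 1.5, the map (3) satisfies $F_\mu^*\ell_t=\ell_s$ and $F_\mu(\Omega_s)=\Omega_t$. Apply Theorem 1.3. ∎

For fixed $\delta$ and small $\varepsilon$, all the $\Omega_t$ are strictly convex with respect to $g$.

**4.3 Theorem.** *Let $n\ge4k+4$, $E=\mathbb H^k$ and $j=(J_1,J_2)$; note that $m\ge1$. For a small pencil $b:\mathbb R^2\to\mathfrak{so}(k)$ and $\delta>0$, put*
$$q_b=w_1^2+\tfrac12|\mathrm{pr}_{V_b}x|^2,\qquad \psi_b=1+\delta q_b .$$
*If $b$ and $b'$ are isospectral, then on $S^n$ and on $B^{n+1}$ the metrics $\psi_bg$ and $\psi_{b'}g$ are isospectral, and $\psi_b,\psi_{b'}$ are isospectral potentials for $g$.*

*Proof.* With $A$ as in Lemma 1.6, the map (3) pulls $q_{b'}$ back to $q_b$. Apply Theorem 1.3. ∎

**4.4 Remark.** On $S^n$, the metrics of Theorem 4.3 are also isospectral for $\Delta+\alpha\operatorname{scal}$, for every real $\alpha$. In particular this holds for the conformal Laplacian.

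Indeed, in the round metric $|d\lambda_a|^2=4\varepsilon^2(4k-2|x|^2)$, which is invariant under $\mathrm O(E)$. By 2.1(i), each map (3) therefore pulls $\operatorname{scal}(\psi_{b'}g)$ back to $\operatorname{scal}(\psi_bg)$. So Theorem 1.3 applies with $\varphi=\alpha\operatorname{scal}$.

## §5 Non-triviality of the examples

Three observations reduce the work. First, if two positive potentials $\psi,\psi'$ are congruent, then $\psi g$ and $\psi'g$ are isometric. Second, nonisometry on balls follows from nonisometry of the boundary spheres. Third, an isometry between connected open subsets of complete, simply connected, analytic manifolds extends to a global isometry [KN, VI.6].

Thus, for Theorems A and B, it suffices to prove that the conformal metrics are pairwise nonisometric on the closed manifolds. For $\mathrm{SO}(N)$, the local statement follows from the global one on $\mathrm{Spin}(N)$.

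**5.1 Lemma.** *In the setting of Lemma 1.5, put $S=-j_1^2-j_2^2$ and $\mathcal I(v)=\sum_a\langle v,Sj_av\rangle^2$. Let $\Pi_t$ be the orthogonal projection onto $v_t^\perp\subset E$, and put $k_a=\Pi_tj_a\Pi_t$. Then*
$$\mathcal I(v_t)=\frac{1+3\sin^2t}{36}.$$
*The numbers $\operatorname{tr}k_a^2$ do not depend on $t$, and*
$$\operatorname{tr}(-k_1^2-k_2^2)^3=\mathrm{const}+3\,\mathcal I(v_t).$$

*Proof.* Write $v_t=v=(v^1,v^2,v^3)$ and $\rho_{ab}=\operatorname{Re}(v^a\bar v^b)$. The numbers $\rho_{11},\rho_{22},\rho_{33},\rho_{12}$ are independent of $t$, whereas
$$\rho_{13}=\tfrac16\cos t,\qquad \rho_{23}=\tfrac13\sin t .$$
We have $S=\operatorname{diag}(1,1,2)$ and
$$w_1:=j_1v=(0,-v^3,v^2),\qquad w_2:=j_2v=(v^3,0,-v^1).$$
Hence $\langle v,Sw_1\rangle=\rho_{23}$ and $\langle v,Sw_2\rangle=-\rho_{13}$, which gives the formula for $\mathcal I$.

For every $l\ge0$, the numbers $\langle v,S^lv\rangle$ and $\langle w_a,S^lw_b\rangle$ involve only $\rho_{11},\rho_{22},\rho_{33},\rho_{12}$. They are therefore constant. In particular $\operatorname{tr}k_a^2=\operatorname{tr}j_a^2+2|w_a|^2$ is constant.

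Since $w_a\perp v$, we have $-k_1^2-k_2^2=C-D$, where $C=\Pi_tS\Pi_t$ and $D=\sum w_aw_a^T$. The traces of $C^3$, $CD^2$ and $D^3$ are polynomials in the constants just listed. Finally,
$$\operatorname{tr}C^2D=\sum_a|\Pi_tSw_a|^2=\sum_a|Sw_a|^2-\mathcal I(v).$$
Expanding $\operatorname{tr}(C-D)^3$ completes the proof. ∎

Note that $\mathcal I(v_t)$ is strictly increasing on $[0,\pi/2]$.

### 5.2 Nonisometry proof for the examples from 3.2

Let $\psi_t=1+\delta\ell_t$ with $0<\delta<1$. Choose $\varepsilon>0$ so small that the Weyl tensor of $g$ is nonzero, as it is for $g_0$. Suppose that $F:(G,\psi_sg)\to(G,\psi_tg)$ is an isometry, with $s,t\in[0,\pi/2]$.

The map $F$ is conformal for $g$, and the Weyl tensor of $g$ has constant nonzero norm. So $F$ is an isometry of $g$, and $F^*\ell_t=\ell_s$.

By Ochiai and Takahashi [OT], the identity component of the isometry group of a left-invariant metric on a compact simple group is generated by left translations and certain right translations. Since $g$ is not bi-invariant, these right translations form a group of dimension less than $\dim G$. The left translations thus form the only connected simple normal subgroup of dimension $\dim G$, and $F$ normalizes it.

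Consequently $F$ is an automorphism followed by a left translation. For the matrix groups this means
$$F(\gamma)=aB\gamma B^{-1},$$
where $B$ is an $\mathbb F$-linear isometry of $\mathbb F^N$, or possibly an antilinear one if $\mathbb F=\mathbb C$. The automorphisms of $\mathrm{Spin}(N)$ descend to $\mathrm{SO}(N)$ for $N\ge10$, so that case reduces to this one.

The maxima of $\ell_s$ form a left coset of the stabilizer of $v_s$. Those of $F^*\ell_t$ form a left coset of the stabilizer of $B^{-1}v_t$. The two stabilizers therefore coincide, and $B^{-1}v_t=v_sc$ for a unit scalar $c\in\mathbb F$.

The map $\mathrm{Ad}_B$ preserves $g$ and $g_0$. Hence it preserves the range of the $g_0$-symmetric endomorphism representing $g-g_0$. That range is
$$\mathfrak v=\operatorname{span}\{j_1,j_2,Z_1,Z_2\}.$$
Since $[j_1,j_2]\ne0$, the elements of $\mathfrak v$ that commute with all of $\mathfrak v$ form $\operatorname{span}\{Z_1,Z_2\}$. Thus $\mathrm{Ad}_B$ preserves this plane and its orthogonal complement $\operatorname{span}\{j_1,j_2\}$.

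As $j_1,j_2$ are orthogonal and of equal length, $\mathrm{Ad}_B$ transforms them by an orthogonal $2\times2$ matrix. So $B$ commutes with $S$ and preserves the function $\sum_a(\operatorname{Re}\langle v,Sj_av\rangle)^2$ on $\mathbb F^N$. This function takes the value $\mathcal I(v_s)$ at $v_sc$. Hence $\mathcal I(v_s)=\mathcal I(v_t)$, and $s=t$. Together with Theorem 3.2, this proves Theorem B. ∎

### 5.3 Nonisometry proof for the examples from 4.2

On $S^n$ take $\psi_t=1+\delta\ell_t^2$ with $\delta>0$ small. By Lemma 2.3, Corollary 2.2 applies to $g_0=\psi_t\,\mathrm{can}$ and the pencil $\varepsilon j$, with $P=\{\pm v_t\}$.

At both points of $P$ we have $T_p\Sigma=(v_t^\perp\cap E)\oplus\mathbb R^m$ and $j_a'=\frac{\varepsilon}{1+\delta}k_a$, extended by zero on $\mathbb R^m$. By 2.2(b) and Lemma 5.1,
$$\operatorname{tr}Q^3=c_1+c_2\,\mathcal I(v_t),$$
where $c_1$ and $c_2>0$ do not depend on $t$. The value of $\operatorname{tr}Q^3$ at the maxima of the scalar curvature is an isometry invariant. Hence the metrics $\psi_tg$, $0\le t\le\pi/2$, are pairwise nonisometric.

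Now consider $\partial\Omega_t$, with the metric $g_0$ induced by the Euclidean one. It is a hypersurface of revolution, hence locally conformally flat. Put $a=(1-\delta)^{-1/2}>1$, and parametrize its profile by $(a\cos\theta,\sin\theta)$. The principal curvatures are
$$a/\kappa^3\quad\text{and}\quad a/\kappa,\qquad\text{where }\kappa^2=a^2\sin^2\theta+\cos^2\theta .$$
Both are maximal exactly at the poles $\pm av_t$, and so is the scalar curvature. Corollary 2.2 applies again, now with $j_a'=\varepsilon k_a$. The same invariant shows that the boundaries $(\partial\Omega_t,g)$ are pairwise nonisometric for $t\in[0,\pi/2]$. This proves Theorem C(i). ∎

### 5.4 Nonisometry proof for the examples from 4.3

We claim that for small $\delta>0$, an isometry between $\psi_bg$ and $\psi_{b'}g$ on $S^n$ forces $b$ and $b'$ to be equivalent.

By Lemma 2.3, Corollary 2.2 applies to $g_0=\psi_b\,\mathrm{can}$, and $P$ consists of the two poles $w_1=\pm1$. At either pole $p$ we have $d\psi_b=0$. So, up to a multiple of the metric, the Ricci tensor there is a negative multiple of $\operatorname{Hess}q_b$.

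This Hessian equals $-1$ on $V_b$ and $-2$ on the orthogonal complement of $V_b$ in $T_pS^n$. Hence $V_b$ is the eigenspace for the smallest Ricci eigenvalue of $\psi_bg$ at $p$. The differential of the isometry must therefore map $V_b$ isometrically onto $V_{b'}$.

By 2.2(a) and (1), the quadratic form $\zeta\mapsto|W(\zeta)|^2$ on $\Lambda^2V_b$ corresponds under $v_b$ to $c\sum_ab_a\otimes b_a$. Here $c>0$ depends only on $\varepsilon$ and $\delta$. The isometry preserves this form, so $b$ and $b'$ are equivalent.

Apply this to the $d(k)$-parameter family of 1.4. Together with 5.3 and Theorems 4.2 and 4.3, it completes the proof of Theorem A. ∎

## §6 Other types of examples

The quaternionic pencil also occurs in a symmetric space. In that setting the fixed metric can be the standard one.

**6.1 Notation.** Let $T=\mathbb R^3/\mathbb Z^3$ act by translation in the last factor of $M=\mathbb R\times\mathbb H^k\times T$. Use coordinates $(s,x,z)$, and put
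$$g_0=ds^2+e^{2s}|dx|^2+e^{4s}|dz|^2,\qquad \lambda_a=\langle J_ax,dx\rangle\quad(a=1,2,3).$$
Then
$$g=g_\lambda=ds^2+e^{2s}|dx|^2+e^{4s}\sum_a(dz_a+\lambda_a)^2$$
is the metric of $\mathbb HH^{k+1}$ in horospherical coordinates; see [BTV]. Thus $(M,g)$ is the quotient of $\mathbb HH^{k+1}$ by a lattice of central parabolic translations.

The nontrivial elements of this lattice have a single fixed point at infinity, common to all of them. An isometry of $\mathbb HH^{k+1}$ fixing that point acts on the first two coordinates by
$$(s,x)\mapsto(s+c,\ e^{-c}Ax+x_0),\qquad A\in\mathrm{Sp}(k)\mathrm{Sp}(1).\tag{5}$$
For a small pencil $b$ and $\delta>0$, define
$$\Omega_b=\{s^2+|x|^2+|\mathrm{pr}_{V_b}x|^2\le1\},\qquad \Omega=\{s^2+|x|^2\le1\},\qquad \chi_b=1+\delta|\mathrm{pr}_{V_b}x|^2 .$$

**6.2 Theorem.** *Let $b$ and $b'$ be isospectral and inequivalent. Then:*

(i) *$\Omega_b$ and $\Omega_{b'}$ are isospectral and not isometric.*

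(ii) *On $\Omega$, the metrics $\chi_bg$ and $\chi_{b'}g$ are isospectral and not isometric, and the potentials $\chi_b,\chi_{b'}$ are isospectral and not congruent.*

*Proof.* For isospectrality, apply Theorem 1.3 with $F_\mu(s,x,z)=(s,Ax,z)$, where $A$ is given by Lemma 1.6.

Suppose $F:\Omega_b\to\Omega_{b'}$ is an isometry. It lifts to the universal covers, which are domains in $\mathbb HH^{k+1}$, and the lift extends to an isometry of $\mathbb HH^{k+1}$. This extension normalizes the lattice. It therefore fixes the distinguished point at infinity and has the form (5).

The affine map (5) carries the ellipsoid defining $\Omega_b$ onto the one defining $\Omega_{b'}$. Both are centered at the origin, so $c=0$, $x_0=0$ and $AV_b=V_{b'}$. Since $A$ normalizes $\operatorname{span}\{J_1,J_2,J_3\}$, it preserves $\sum J_a\otimes J_a$. By (1), the restriction of $A$ to $V_b$ carries $\sum b_a\otimes b_a$ to $\sum b'_a\otimes b'_a$. This contradicts inequivalence.

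An isometry from $\chi_bg$ to $\chi_{b'}g$ is conformal for $g$. The Weyl tensor of $g$ has constant nonzero norm, so this map is an isometry of $(\Omega,g)$ carrying $\chi_b$ to $\chi_{b'}$. The preceding argument again gives (5) with $c=0$, $x_0=0$ and $AV_b=V_{b'}$, and the same contradiction follows. ∎

Applied to the family of 1.4, this proves Theorem C(ii).
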